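\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\re}{Re}

\title[Gelfand-Tsetlin patterns away from the limiting shape]
{Gelfand-Tsetlin patterns away from the limiting shape: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the eigenvalues of the principal minors of a unitarily invariant
Hermitian matrix with deterministic spectrum, or equivalently a uniform point of
a Gelfand-Tsetlin polytope. Collins and Metcalfe found the asymptotics of the
correlation kernel, with explicit error bounds, in a region outside the limiting
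shape where the kernel is exponentially small. We give a short proof of their
theorem. An elementary inequality, applied to one factor of the integrand at a
time, gives a Gaussian bound along the whole contour of integration. The result
is an explicit estimate for each fixed size $n$, with relative error
$O(n^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random contractions and interlacing particles}

A Gelfand-Tsetlin pattern of depth $n$ consists of rows $y^{(r)}\in\R^r$, for
$1\le r\le n$, which interlace:
\[
y_j^{(r+1)}\ge y_j^{(r)}\ge y_{j+1}^{(r+1)},\qquad 1\le j\le r<n.
\]
The patterns with a prescribed top row form a polytope. Conjugate a Hermitian
matrix with spectrum $y^{(n)}$ by a Haar unitary, and let $y^{(r)}$ be the
spectrum of its top left $r\times r$ corner. Baryshnikov, \cite{Bar}, showed that
this gives a uniform point of the polytope.

Suppose that the empirical distribution of the top row converges. Then the
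particles $(y_j^{(r)},r/n)$ fill out a limiting shape, and one may ask how
unlikely it is to find a particle to the right of it. The main theorem of Collins
and Metcalfe, \cite[Theorem 2.3]{CM}, answers this with a sharp estimate for the
correlation kernel of the particles. Our purpose is to give a simpler proof of
that theorem. References to \cite{CM} use the numbering of the arXiv version.

\subsection{Motivations and earlier work}

The question arose in quantum information theory. Belinschi, Collins and Nechita,
\cite{BCN}, described random subspaces of a tensor product through the norms of
random contractions, and quantitative versions of their results need tail bounds
for these norms. Collins and Parraud, \cite{CP}, later gave concentration
estimates for that problem by other methods.

The determinantal structure of the particles is due to Defosseux, \cite{Def}, and
Metcalfe, \cite{Met}, and the latter paper proves bulk universality. For discrete
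patterns, the edge was studied by Petrov, \cite{Pet}, and by Duse and Metcalfe,
\cite{DM}.

The only proof of \cite[Theorem 2.3]{CM} that we know of is the original one. It
fills section 4 of that paper and draws on its sections 3 and 5. It classifies
the critical points of the limiting phase function, and follows those of the
finite $n$ phase functions with Rouch\'e's theorem. It then joins short segments
to long arcs on which the phases are monotone, and estimates the resulting pieces
of a double contour integral separately.

\subsection{Method, structure and assumptions}

We start from the same double integral, and our contours are adapted from those
of \cite[Section 4.2]{CM}. The outer contour is a circle, like the long arc used
there. The inner one is, after translation and scaling, the polar curve
\[
\varrho\,(1-\lambda\log\varrho)=\cos\psi .
\]
The inner arc of \cite{CM} is a small perturbation of the case $\lambda=1$. That
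case is the image under $\zeta\mapsto1/\zeta$ of the unbounded part of Szeg\H{o}'s
curve $|\zeta e^{1-\zeta}|=1$, \cite{Sz}. It has a corner at the saddle point,
and it carries no Gaussian decay.

The new ingredient is to take $\lambda<1$, together with inequality
\eqref{eqKey} below. This inequality bounds the phase on the whole curve in terms
of its derivative at one real point, halfway between the two limiting saddle
points. So we never need to locate a critical point at finite $n$, and the
theorem follows by integrating one pointwise comparison with a Gaussian. The
other ingredients are classical. The bound on the circle is the usual estimate
for the characteristic function of a sum of Bernoulli variables, and the
comparison under a Gaussian majorant is as in the proof of the Berry-Esseen
theorem (see \cite[Chapter XVI]{Fel}).

Section \ref{secPre} states the results. Theorem \ref{thmFinite} is an estimate
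for fixed $n$, and theorem \ref{thmMain} is the theorem of \cite{CM}. Section
\ref{secGlobal} shows that the assumptions of the second imply those of the
first. Section \ref{secSteep} proves both theorems. Section \ref{secApp} records
a by-product when the limiting measure has no atom at its right endpoint. The
only result that we quote is Metcalfe's formula \eqref{eqKernel} for the kernel.

\section{Mathematical preliminaries}\label{secPre}

\subsection{The correlation kernel}

For each $n$ fix a top row $x_1^{(n)}>\dots>x_n^{(n)}$. We usually omit the
superscript. By \cite{Met}, the particles $(y_j^{(r)},r)$ of a uniform pattern
form a determinantal process. In the form used in \cite{CM}, its kernel on
$\R\times\{1,\dots,n-1\}$ is
\begin{equation}\label{eqKernel}
\begin{split}
K_n((u,r),(v,r'))
={}&\sum_{j:\,x_j>u}\frac{(x_j-u)^{n-r-1}}{(n-r-1)!}\,
\frac{\partial^{n-r'}}{\partial v^{n-r'}}\prod_{l\ne j}\frac{v-x_l}{x_j-x_l}\\
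&-\phi_{r,r'}(u,v).
\end{split}
\end{equation}
Here $\phi_{r,r'}(u,v)$ equals $(v-u)^{r'-r-1}/(r'-r-1)!$ if $v>u$ and $r'>r$,
and equals $0$ otherwise.

Take positions $(u_n,r_n),(v_n,s_n)\in\R\times\{1,\dots,n-1\}$. With principal
logarithms, put
\begin{align*}
f_n(w)&:=\frac1n\sum_{j=1}^n\log(w-x_j)-\frac{n-s_n+1}{n}\log(w-v_n),\\
\tilde f_n(z)&:=\frac1n\sum_{j=1}^n\log(z-x_j)-\frac{n-r_n-1}{n}\log(z-u_n).
\end{align*}
Then $e^{nf_n}$ and $e^{-n\tilde f_n}$ are rational functions. For $r_n\le n-2$,
define
\begin{equation}\label{eqJ}
J_n:=\frac1{(2\pi i)^2}\int_\gamma dw\int_\Gamma dz\;
\frac{\exp(nf_n(w)-n\tilde f_n(z))}{w-z}.
\end{equation}
The contours are simple, closed and counter-clockwise. The contour $\Gamma$
encloses every $x_j>u_n$ and no $x_j<u_n$, and $\gamma$ encloses $v_n$ and
$\Gamma$. Since $e^{-n\tilde f_n}$ has no pole at $u_n$, the contour $\Gamma$ may
pass through that point. Taking residues at $z=x_j$, and then at $w=v_n$, we get
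\begin{equation}\label{eqKJ}
K_n((u_n,r_n),(v_n,s_n))=\frac{(n-s_n)!}{(n-r_n-1)!}\,J_n-\phi_{r_n,s_n}(u_n,v_n).
\end{equation}

\subsection{The region $\OO$ and the scaling}

\begin{ass}\label{assWeak}
The measures $\frac1n\sum_j\delta_{x_j^{(n)}}$ converge weakly to a probability
measure $\mu$. The convex hull of the support of $\mu$ is $[a,b]$, where $a<b$.
\end{ass}

Write $C(y):=\int(y-x)^{-1}\mu[dx]$ and $C_n(y):=\frac1n\sum_j(y-x_j)^{-1}$.
Given $(\chi,\eta)\in[a,b)\times(0,1]$, put
\[
f(y):=\int\log(y-x)\,\mu[dx]-(1-\eta)\log(y-\chi),\qquad y>b.
\]
The region $\OO$ is the set of such $(\chi,\eta)$ for which $f'$ has a simple
root in $(b,\infty)$. The following lemma is proved in section \ref{secGlobal}.

\begin{lem}\label{lemRoots}
Let $\mu[\{b\}]>0$ and $(\chi,\eta)\in\OO$. Then $f'$ has exactly two roots $t>s$
in $(b,\infty)$. Moreover $f'<0$ on $(s,t)$, and $f''(s)<0<f''(t)$.
\end{lem}

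These roots satisfy $(t-\chi)C(t)=(s-\chi)C(s)=1-\eta$, and in particular
$\eta<1$. When $x_1<s$ we have $C_n(s)>C_n(t)$, so there is a unique pair
$(\chi_n,\eta_n)$ with
\begin{equation}\label{eqChin}
(t-\chi_n)C_n(t)=(s-\chi_n)C_n(s)=1-\eta_n.
\end{equation}
This is the point $(\chi_n,\eta_n)$ of \cite[Definition 2.5]{CM}.

\begin{ass}\label{assScale}
We have $\mu[\{b\}]>0$ and $(\chi,\eta)\in\OO$, with roots $t>s$ as above.
Moreover $\limsup_n x_1^{(n)}<s$, and
\begin{align*}
(v_n,\tfrac{s_n-1}n)&=(\chi_n,\eta_n)+m_n\,(1,C_n(t))\,n^{-1/2}
+(y_{1,n},y_{2,n})\,n^{-1},\\
(u_n,\tfrac{r_n+1}n)&=(\chi_n,\eta_n)+\tilde m_n\,(1,C_n(s))\,n^{-1/2}
+(\tilde y_{1,n},\tilde y_{2,n})\,n^{-1},
\end{align*}
where $m_n,\tilde m_n,y_{1,n},y_{2,n},\tilde y_{1,n},\tilde y_{2,n}$ are bounded
real sequences.
\end{ass}

The scaling is that of \cite{CM}, and the condition on $x_1^{(n)}$ is implied by
\cite[Assumption 2.3]{CM}.

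\subsection{Statement of the main results}

The first result concerns a single value of $n$. It uses neither assumption, and
$t>s$ may be any real numbers. Put
\begin{gather*}
\sigma:=\tfrac12(s+t),\qquad T_n:=t-v_n,\qquad S_n:=s-u_n,\\
k_n:=T_nf_n'(t)+T_n^2f_n''(t),\qquad
\tilde k_n:=-(\sigma-u_n)\tilde f_n'(\sigma).
\end{gather*}

\begin{definition}
We call $n$ admissible if
\begin{equation}\label{eqAdm1}
r_n\le n-2,\qquad \max\{u_n,v_n\}\le x_1<s,\qquad |u_n-v_n|\le\tfrac14(t-s),
\end{equation}
and
\begin{equation}\label{eqAdm2}
\kappa_n:=\min\big\{\tfrac15k_n,\ \tfrac12\tilde k_n,\
\tfrac12T_n^2f_n''(t),\ -\tfrac12S_n^2\tilde f_n''(s)\big\}>0 .
\end{equation}
For such $n$, put $D_n:=(\frac12|f_n''(t)|)^{1/2}$ and
$\tilde D_n:=(\frac12|\tilde f_n''(s)|)^{1/2}$, and
\begin{gather*}
M_n:=\frac{\exp(nf_n(t)-n\tilde f_n(s))}{4\pi(t-s)D_n\tilde D_n},\qquad
\delta_n:=\frac{\min\{t-s,\ s-x_1\}}{t-\min\{u_n,v_n\}},\\
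\beta_n:=nT_n|f_n'(t)|+nS_n|\tilde f_n'(s)|,\qquad
E_n:=\frac{\beta_n}{\delta_n^2\kappa_n^{3/2}}+\frac{15}{\delta_n^5\kappa_n^{5/2}}.
\end{gather*}
\end{definition}

\begin{thm}\label{thmFinite}
If $n$ is admissible, then $|nJ_n-M_n|<M_nE_n\,n^{-1/2}$.
\end{thm}

The second result is the theorem of Collins and Metcalfe.

\begin{thm}\label{thmMain}
Let assumptions \ref{assWeak} and \ref{assScale} hold, and fix
$\theta\in(\frac13,\frac12)$.
\begin{enumerate}
\item
All sufficiently large $n$ are admissible. Moreover $E_n=O(1)$, the sequences
$D_n$ and $\tilde D_n$ have positive limits, and
$f_n(t)-\tilde f_n(s)\to f(t)-f(s)<0$.
\item
If $N$ is chosen as in \cite[Theorem 2.3]{CM}, then every $n>N$ is admissible.
\item
For every admissible $n$,
\begin{align*}
|nJ_n-M_n|<{}&M_n\,n^{1-3\theta}F_n\\
&+\frac{\exp(nf_n(t)-n\tilde f_n(s))}{t-s}\,
e^{-\frac14n^{1-2\theta}\min\{D_n^2,\tilde D_n^2\}}\,n^{1-\theta}G_n,
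\end{align*}
where $F_n:=E_n\,n^{3\theta-3/2}$ and $G_n:=1$ are positive and bounded.
\item
If $n$ is admissible and $r_n=s_n$, then $\phi_{r_n,s_n}(u_n,v_n)=0$ and
\[
K_n((u_n,r_n),(v_n,s_n))=(1-\tfrac{s_n}n)\,nJ_n .
\]
\end{enumerate}
\end{thm}

In \cite{CM}, $F_n$ and $G_n$ are also bounded sequences produced by the proof,
and they differ from ours. Here $F_n\to0$, and theorem \ref{thmFinite} shows that
the term containing $G_n$ can be omitted. As in \cite{CM}, the point
$(\chi,\eta)$ is fixed. We have not optimised the growth of $E_n$ as $t-s\to0$.
Part (2) only compares our range of $n$ with that of \cite{CM}, and the other
parts do not depend on it.

\section{The global asymptotic behaviour}\label{secGlobal}

All that we need about roots comes from convexity. The function
$(y-\chi)^2/(y-x)$ differs from $(x-\chi)^2/(y-x)$ by an affine function of $y$.
Hence $h(y):=(y-\chi)^2f'(y)$ satisfies
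\begin{equation}\label{eqConvex}
h''(y)=2\int\frac{(x-\chi)^2}{(y-x)^3}\,\mu[dx]>0,\qquad y>b.
\end{equation}

\begin{proof}[Proof of lemma \ref{lemRoots}]
The strictly convex function $h$ has a simple root, so it takes negative values.
It tends to $+\infty$ as $y\to\infty$ because $\eta>0$, and as $y\downarrow b$
because $\mu[\{b\}]>0$ and $\chi<b$. Therefore it has exactly two roots $s<t$, it
is negative between them, and $h'(s)<0<h'(t)$.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of theorem \ref{thmMain}]
We begin with (1). Weak convergence and $\limsup x_1<s$ give $C_n\to C$ and
$C_n'\to C'$ on $[s,\infty)$. So $(\chi_n,\eta_n)\to(\chi,\eta)$ by
\eqref{eqChin}, and hence $u_n,v_n\to\chi$ and $r_n/n,s_n/n\to\eta<1$. Also
$\liminf x_1\ge b>\chi$. Thus \eqref{eqAdm1} holds for large $n$, and
$\liminf\delta_n>0$.

The first two derivatives of $f_n$ and $\tilde f_n$ converge to those of $f$ on
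$[s,\infty)$. By lemma \ref{lemRoots}, $D_n$ and $\tilde D_n$ have positive
limits, and
\[
\kappa_n\to\min\big\{\tfrac15(t-\chi)^2f''(t),\
-\tfrac12(\sigma-\chi)f'(\sigma),\ -\tfrac12(s-\chi)^2f''(s)\big\}>0 .
\]
Applying weak convergence to $\log\frac{t-x}{s-x}$ gives
$f_n(t)-\tilde f_n(s)\to f(t)-f(s)<0$. Finally, \eqref{eqChin} and the scaling
give
\[
T_nf_n'(t)=(\chi_n-v_n)C_n(t)+\frac{s_n-1}n-\eta_n
=\frac{y_{2,n}-C_n(t)y_{1,n}}n .
\]
In the same way $S_n\tilde f_n'(s)=(\tilde y_{2,n}-C_n(s)\tilde y_{1,n})/n$. So
$\beta_n=O(1)$, and hence $E_n=O(1)$.

We turn to (2). The hypothesis on $N$ in \cite[Theorem 2.3]{CM} is that the
properties listed in \cite[Definition 2.6 and Lemma 2.1]{CM} hold for $n>N$. For
some $0<\xi<\frac18(t-s)$, these include the following:
\begin{itemize}
\item $r_n\le n-2$, $\max\{u_n,v_n\}<x_1<s-\xi$, and $|u_n-v_n|<\xi/2$.
\item $f_n''(t)>0>\tilde f_n''(s)$.
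\item Each of $f_n'$ and $\tilde f_n'$ has a root in $(s-\xi,s+\xi)$ and a root in
$(t-\xi,t+\xi)$.
\end{itemize}
It remains to check that $k_n,\tilde k_n>0$. As in \eqref{eqConvex}, the function
$(y-u_n)^2\tilde f_n'(y)$ is strictly convex on $(x_1,\infty)$. It has a root on
each side of $\sigma$, so $\tilde k_n>0$.

The same formula shows that $h_n(y):=(y-v_n)^2f_n'(y)$ has an increasing and
concave derivative. This derivative has mean zero between the two roots of
$f_n'$, so by Jensen's inequality it is non-negative at their midpoint. The
midpoint is less than $t$, and therefore $2k_n=h_n'(t)+T_n^2f_n''(t)>0$.
\end{proof}

\section{Steepest descent analysis}\label{secSteep}

In this section $n$ is fixed and satisfies \eqref{eqAdm1}. We drop the subscript
$n$ from $u,v,T,S,k,\tilde k,\kappa,\delta,\beta$. Note that $0<\delta\le1$.

\subsection{The contours of descent and ascent}

Put $\lambda:=(s-u)/(\sigma-u)\in(0,1)$, so that
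$1-\lambda=\frac{t-s}{2(\sigma-u)}\ge\delta/2$. The map
$\varrho\mapsto\varrho(1-\lambda\log\varrho)$ is an increasing bijection of
$[0,1]$, with derivative at least $1-\lambda$. Hence the equation
\begin{equation}\label{eqRho}
\varrho\,(1-\lambda\log\varrho)=\cos\psi,\qquad|\psi|\le\pi/2,
\end{equation}
defines a function $\varrho=\varrho(\psi)$, with $\varrho(0)=1$ and
$\varrho(\pm\pi/2)=0$. By \eqref{eqRho} and its derivative,
\begin{equation}\label{eqRhoBounds}
\varrho\le\cos\psi\le e^{-\psi^2/2},\qquad
|\varrho'|\le2|\psi|/\delta,\qquad 0\le1-\varrho\le\psi^2/\delta .
\end{equation}

\begin{definition}
Let $\gamma$ and $\Gamma$ be the closed curves given, respectively, by
\[
w=v+Te^{i\varphi}\quad(|\varphi|\le\pi),\qquad
z=u+S\varrho(\psi)e^{i\psi}\quad(|\psi|\le\pi/2).
\]
\end{definition}

\begin{lem}\label{lemContours}
Suppose that $k,\tilde k\ge0$. With $w$ and $z$ as above:
\begin{enumerate}
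\item $\gamma$ and $\Gamma$ may be used in \eqref{eqJ}, and
$|w-z|\ge\frac12(t-s)$.
\item $\re f_n(w)-f_n(t)\le-\frac15k\varphi^2$ for $|\varphi|<\pi$.
\item $\re\tilde f_n(z)-\tilde f_n(s)\ge\frac12\tilde k\psi^2$ for $|\psi|<\pi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\Gamma$ is simple and counter-clockwise, and that its
interior meets $\R$ in $(u,s)$. Moreover
\[
|w-v|-|z-v|\ge T-S-|u-v|\ge t-s-2|u-v|\ge\tfrac12(t-s).
\]

For (2), let $x<t$. We have $|w-x|^2=(t-x)^2-2T(v-x)(1-\cos\varphi)$, so the
inequality $\log(1+y)\le y$ gives
\[
\log\frac{|w-x|}{t-x}\le-\frac{T(v-x)}{(t-x)^2}\,(1-\cos\varphi).
\]
Average this over $x=x_1,\dots,x_n$. Part (2) follows, because $|w-v|=t-v$,
$1-\cos\varphi\ge\varphi^2/5$, and
\[
\frac1n\sum_j\frac{T(v-x_j)}{(t-x_j)^2}
=\frac1n\sum_j\Big(\frac{T}{t-x_j}-\frac{T^2}{(t-x_j)^2}\Big)=k .
\]

For (3), we claim that
\begin{equation}\label{eqKey}
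\frac{|z-x|}{s-x}\ \ge\ \varrho^{(\sigma-u)/(\sigma-x)}
\qquad\text{for every real }x<s.
\end{equation}
Put $L:=-\log\varrho\ge0$, $c:=u-x$, and $\alpha:=c/(\sigma-x)<1$. By
\eqref{eqRho},
\[
e^{2L}|z-x|^2=S^2+2Sc(1+\lambda L)+c^2e^{2L}.
\]
Since $S+c=s-x$ and $(\sigma-u)/(\sigma-x)=1-\alpha$, the claim is that
\[
g(L):=S^2+2Sc(1+\lambda L)+c^2e^{2L}-(S+c)^2e^{2\alpha L}
\]
is non-negative for $L\ge0$. This holds because $g(0)=0$ and
\begin{align*}
g'(0)&=\frac{2c^2(\sigma-s)^2}{(\sigma-u)(\sigma-x)}\ge0,\\
g''(L)&=4c^2\Big(e^{2L}-\Big(\frac{s-x}{\sigma-x}\Big)^2e^{2\alpha L}\Big)\ge0 .
\end{align*}
Now take logarithms in \eqref{eqKey} and average over $x=x_1,\dots,x_n$. Since
$|z-u|=(s-u)\varrho$, we obtain
\[
\re\tilde f_n(z)-\tilde f_n(s)
\ge\Big(\frac1n\sum_j\frac{\sigma-u}{\sigma-x_j}-\frac{n-r_n-1}n\Big)\log\varrho
=\tilde kL .
\]
Finally, $L\ge\psi^2/2$ by \eqref{eqRhoBounds}.
\end{proof}

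\subsection{Proof of the main results by comparison with a Gaussian}

\begin{proof}[Proof of theorem \ref{thmFinite}]
For $|\varphi|<\pi$ and $|\psi|<\pi/2$, define
\begin{gather*}
H:=f_n(w)-f_n(t)-\tilde f_n(z)+\tilde f_n(s),\\
A:=\frac{t-s}{w-z},\qquad B:=e^{i(\varphi+\psi)}(\varrho-i\varrho'),\qquad
I:=ABe^{nH}.
\end{gather*}
Set $I:=0$ elsewhere on $\R^2$. Also put $R:=(\varphi^2+\psi^2)^{1/2}$ and
$Q:=T^2D_n^2\varphi^2+S^2\tilde D_n^2\psi^2$. We have
$dw\,dz=-TSB\,d\varphi\,d\psi$, and the integral of $e^{-nQ}$ over $\R^2$ is
$\pi/(nTSD_n\tilde D_n)$. So \eqref{eqJ} becomes
\begin{equation}\label{eqRatio}
\frac{nJ_n}{M_n}-1=\frac{nTSD_n\tilde D_n}{\pi}
\iint_{\R^2}(I-e^{-nQ})\,d\varphi\,d\psi .
\end{equation}
Lemma \ref{lemContours} and \eqref{eqAdm2} give
\begin{equation}\label{eqGauss}
|A|\le2,\qquad\re H\le-\kappa R^2,\qquad Q\ge\kappa R^2 .
\end{equation}
We will show that, on all of $\R^2$,
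\begin{equation}\label{eqPoint}
|I-e^{-nQ}|\le\Big(\frac{16R}\delta+2\beta R+\frac{14nR^3}{\delta^3}\Big)
e^{-n\kappa R^2}.
\end{equation}
For $R>\delta/4$ this follows at once from \eqref{eqGauss}, since
$|AB|+1\le3+4R/\delta\le16R/\delta$ by \eqref{eqRhoBounds}.

Let $R\le\delta/4$. Write $w=t+T\omega$ and $z=s+S\tilde\omega$, where
$\omega=e^{i\varphi}-1$ and $\tilde\omega=\varrho e^{i\psi}-1$. By
\eqref{eqRhoBounds}, $|\tilde\omega-i\psi|\le2\psi^2/\delta$. Hence
\begin{equation}\label{eqOmega}
|\tilde\omega|\le2|\psi|,\qquad|\tilde\omega^2+\psi^2|\le6|\psi|^3/\delta .
\end{equation}
The same bounds hold for $\omega$ and $\varphi$, and indeed
$|\omega|\le|\varphi|$. Since $T,S\le(t-s)/\delta$,
\[
|A-1|=\frac{|T\omega-S\tilde\omega|}{|w-z|}\le\frac{6R}\delta,\qquad
|B-1|\le|\omega|+|\tilde\omega|+|\varrho'|\le\frac{5R}\delta .
\]
Thus $|AB-1|\le16R/\delta$.

Next we expand the phase, starting from
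\[
\tilde f_n(z)-\tilde f_n(s)
=\frac1n\sum_j\log\Big(1+\frac{S}{s-x_j}\,\tilde\omega\Big)
-\frac{n-r_n-1}n\log(1+\tilde\omega).
\]
Each coefficient of $\tilde\omega$ here lies in $(0,1/\delta]$. It follows that
$S^2\tilde D_n^2\le1/(2\delta^2)$. It also follows that each logarithm has the
form $\log(1+\epsilon)$ with $|\epsilon|\le2|\psi|/\delta\le\frac12$, and so
differs from $\epsilon-\epsilon^2/2$ by at most $\frac23|\epsilon|^3$. The
absolute values of the weights sum to at most $2$. Therefore
\[
\big|\tilde f_n(z)-\tilde f_n(s)-S\tilde f_n'(s)\tilde\omega
+S^2\tilde D_n^2\tilde\omega^2\big|\le11|\psi|^3/\delta^3,
\]
and \eqref{eqOmega} gives
\[
\big|\tilde f_n(z)-\tilde f_n(s)-S^2\tilde D_n^2\psi^2\big|
\le2S|\tilde f_n'(s)|\,|\psi|+14|\psi|^3/\delta^3 .
\]
The same argument for $f_n$ gives $T^2D_n^2\le1/(2\delta^2)$ and
\[
\big|f_n(w)-f_n(t)+T^2D_n^2\varphi^2\big|
\le2T|f_n'(t)|\,|\varphi|+14|\varphi|^3/\delta^3 .
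\]
Adding these, $n|H+Q|\le2\beta R+14nR^3/\delta^3$. For complex $X,Y$ we have
$|e^X-e^Y|\le|X-Y|\,e^{\max\{\re X,\re Y\}}$. So \eqref{eqGauss} yields
\[
|I-e^{-nQ}|\le\big(|AB-1|+n|H+Q|\big)e^{-n\kappa R^2},
\]
which proves \eqref{eqPoint}.

It remains to integrate. For $p>0$, the integrals of $Re^{-pR^2}$ and
$R^3e^{-pR^2}$ over $\R^2$ are $\frac12\pi^{3/2}p^{-3/2}$ and
$\frac34\pi^{3/2}p^{-5/2}$. By the above, both $TSD_n\tilde D_n$ and $\kappa$ are
at most $1/(2\delta^2)$. In particular $8/\delta\le4/(\kappa\delta^3)$. Hence
\eqref{eqRatio} and \eqref{eqPoint} give
\[
\Big|\frac{nJ_n}{M_n}-1\Big|
\le\frac{\sqrt\pi}{2\delta^2\kappa^{3/2}\sqrt n}
\Big(\frac8\delta+\beta+\frac{21}{2\kappa\delta^3}\Big)<\frac{E_n}{\sqrt n}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of parts (3) and (4) of theorem \ref{thmMain}]
We have $n^{1-3\theta}F_n=E_nn^{-1/2}$, so the inequality in (3) follows from
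theorem \ref{thmFinite}. The sequence $F_n$ is bounded by part (1), since
$\theta<\frac12$. Part (4) is \eqref{eqKJ} with $r_n=s_n$.
\end{proof}

\section{An application to measures without an atom at $b$}\label{secApp}

When $\mu[\{b\}]=0$, the function $f'$ may have only one root in $(b,\infty)$.
That case is left aside in \cite[Section 1.3]{CM}. Lemma \ref{lemContours} does
not need $s$ to be near a root, so it still gives exponential decay, although not
an asymptotic formula.

\begin{cor}
Let assumption \ref{assWeak} hold, let $x_1^{(n)}\to b$, and let
$(\chi,\eta)\in\OO$. If $u_n,v_n\to\chi$ and $r_n/n\to\eta$, then
\[
\limsup_{n\to\infty}\frac1n\log|K_n((u_n,r_n),(v_n,r_n))|<0 .
\]
\end{cor}

\begin{proof}
The strictly convex function $h$ of \eqref{eqConvex} is negative at some $s>b$,
and tends to $+\infty$ at infinity. So $f'$ has a root $t>s$, with $f''(t)>0$ and
$f'<0$ on $[s,t)$. Use these $s$ and $t$, and take $s_n:=r_n$. As in section
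\ref{secGlobal}, \eqref{eqAdm1} holds and $k_n,\tilde k_n>0$ for large $n$.

The length of $\gamma$ is $2\pi T_n$. Since $\varrho$ is monotone on each side of
$0$, the length of $\Gamma$ is at most $(\pi+2)S_n\le2\pi S_n$. Lemma
\ref{lemContours} and \eqref{eqKJ} therefore give
\[
|K_n((u_n,r_n),(v_n,r_n))|
\le\frac{2nT_nS_n}{t-s}\exp(nf_n(t)-n\tilde f_n(s)),
\]
and $f_n(t)-\tilde f_n(s)\to f(t)-f(s)<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
Yu.~Baryshnikov, \emph{GUEs and queues},
Probab. Theory Related Fields \textbf{119} (2001), 256--274.

\bibitem{BCN}
S.~Belinschi, B.~Collins and I.~Nechita,
\emph{Eigenvectors and eigenvalues in a random subspace of a tensor product},
Invent. Math. \textbf{190} (2012), 647--697.

\bibitem{CM}
B.~Collins and A.~Metcalfe,
\emph{Gelfand-Tsetlin polytopes and random contractions away from the limiting
shape}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 423--533;
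arXiv:1911.00842.

\bibitem{CP}
B.~Collins and F.~Parraud,
\emph{Concentration estimates for random subspaces of a tensor product, and
application to quantum information theory}, arXiv:2012.00159.

\bibitem{Def}
M.~Defosseux,
\emph{Orbit measures, random matrix theory and interlaced determinantal
processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{46} (2010),
209--249.

\bibitem{DM}
E.~Duse and A.~Metcalfe,
\emph{Universal edge fluctuations of discrete interlaced particle systems},
arXiv:1701.08535.

\bibitem{Fel}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{Met}
A.~Metcalfe, \emph{Universality properties of Gelfand-Tsetlin patterns},
Probab. Theory Related Fields \textbf{155} (2013), 303--346; arXiv:1105.1272.

\bibitem{Pet}
L.~Petrov,
\emph{Asymptotics of random lozenge tilings via Gelfand-Tsetlin schemes},
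Probab. Theory Related Fields \textbf{160} (2014), 429--487; arXiv:1202.3901.

\bibitem{Sz}
G.~Szeg\H{o}, \emph{\"Uber eine Eigenschaft der Exponentialreihe},
Sitzungsber. Berlin. Math. Ges. \textbf{23} (1924), 50--64.

\end{thebibliography}

\end{document}
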